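\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the classification of Drinfeld doubles over current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Montaner, Stolin and Zelmanov
that Lie bialgebra structures on $\g[[x]]$, with $\g$ simple, have only four
types of Drinfeld doubles. It rests on the fact that the Killing square of
the $r$-matrix is a first integral of a vector field in the plane. The same
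fact yields the list of doubles for $\g[x]$.

\smallskip
{\bf Mathematics Subject Classification (2020).} 17B62, 17B37, 17B38.

{\bf Key words:} Lie bialgebra, Drinfeld double, current algebra, classical
$r$-matrix
\end{abstract}

\section{Introduction}

Let $\g$ be a finite dimensional simple Lie algebra over a field $F$, which
we take to be algebraically closed and of characteristic zero. A quantum
group that deforms an enveloping algebra $U(L)$ induces a Lie bialgebra
structure on $L$ (see \cite{Dr}), and by a theorem of P.~Etingof and
D.~Kazhdan \cite{EK1} all Lie bialgebras arise in this way. The first step
in listing the bialgebra structures on a given $L$ is to list their Drinfeld
doubles.

For $L=\g[[x]]$ this was done by F.~Montaner, A.~Stolin and E.~Zelmanov
\cite[Theorem 2.10]{MSZ}. Up to a change of the variable and a rescaling of
the form, the double is one of the four algebras
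$$
L\ltimes L^*,\qquad \g((x)),\qquad \g((x))\oplus\g,\qquad
\g((x))\oplus\g[x]/x^2\g[x],
$$
each with its standard form.

The proof in \cite{MSZ} first writes the double as $\g\otimes A$, using
\cite{BZ}; for $\g=\mathfrak{sl}_N$, $N\ge3$, this step was completed in
\cite[Section 3]{AMSZ}. It then classifies the possible algebras $A$, which
leaves an infinite family $A(n,\alpha)$. The main difficulty is to show that
$n\le2$, and that $\alpha_0=0$ if $n=2$. This takes fifteen lemmas on
Lagrangian subalgebras and uses inner ideals and $\mathfrak{sl}_2$-triples.
R.~Abedin \cite{A2} found a second proof of the inequality $n\le 2$. It
applies also to associative and Jordan algebras, and relies on the
geometrization of lattices by sheaves of algebras on projective curves
developed in \cite{A1}.

Our purpose is to prove the whole theorem using only the definition of the
double, the root decomposition of $\g$ and Whitehead's lemma. The plan is as
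follows.

I. We show directly that every cobracket on $\g[[x]]$ is the coboundary of a
tensor
$$
r(x,y)=\frac{s(x)\,\Omega}{y-x}+R(x,y),
$$
where $s$ and $R$ are power series and $\Omega$ is the Casimir element. The
double depends only on $s$ and can be written down at once
(Lemma~\ref{lem:r} and Proposition~\ref{prop:double}).

II. The Killing square $Q=\langle r,r\rangle$ is a scalar function, and it
satisfies
$$
s(x)\,\partial_xQ+s(y)\,\partial_yQ=0
$$
(Lemma~\ref{lem:Q}). If $s\neq0$ has a multiple zero, a single coefficient
of this equation shows that $1/s$ is the derivative of a Laurent series with
a simple pole (Proposition~\ref{prop:bound}). This gives both $n\le2$ and
$\alpha_0=0$.

III. For a cobracket on $\g[x]$ the series $s$ is a polynomial, and the same
equation at $y=\infty$ gives $\deg s\le2$ (Theorem~\ref{thm:poly}). This
recovers, without the theory of maximal orders, the list of doubles over
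polynomials from \cite{MSZ}. We do not revisit the results of \cite{MSZ} on
twists or on several variables.

Several ingredients are known. The description of cobrackets by tensors $r$,
and the translation of the theorem into conditions on $s$, appear in
\cite{AMSZ}, where they are deduced from the classification of doubles; we
argue in the opposite direction. The residue formula for the form, the
parametrization of complements to $\g[[x]]$ by such tensors, and the
differential equation for the change of variable can be found in \cite{AMS}.
Step II starts from Drinfeld's canonical derivation of a Lie bialgebra (see
\cite[Sections 1.3 and 2.3]{EK3}). The resulting equation \eqref{eq:flat} is
the one by which A.~Belavin and V.~Drinfeld \cite{BD} reduce an $r$-matrix,
away from the zeros of $s$, to a function of one variable. What appears to be
new is its use at a zero of $s$, through the scalar $Q$, together with the
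direct proof of step I.

We write $\g=\n_-\oplus\h\oplus\n_+$ for a triangular decomposition and
$\theta$ for the highest root. The Killing form is $K$, and
$\Omega=\sum_iE_i\otimes E_i$ for a $K$-orthonormal basis $\{E_i\}$. Recall
that $\Omega$ is $\g$-invariant and that $\sum_i[E_i,[E_i,a]]=a$ for
$a\in\g$. The form $K\otimes K$ on $\g\otimes\g$ is denoted by
$\langle\ ,\ \rangle$. Both forms are extended bilinearly over series.
Whitehead's lemma states that every $1$-cocycle of $\g$ with values in a
finite dimensional module is a coboundary (see \cite{J}).

\section{Classification over series}

Let $L=\g[[x]]$ and $M_k=\g^{\otimes k}[[x_1,\dots,x_k]]$. In $M_2$ we call
the variables $x,y$, and $T^{21}$ is the result of interchanging both the
factors and the variables of $T$. Let $a^{(i)}$ denote the action of
$\mathrm{ad}\,a$ on the $i$th factor. Then $L$ acts on $M_k$, and also on
$M_2[(x-y)^{-1}]$, by
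$$
f\cdot T=\sum_i f(x_i)^{(i)}\,T .
$$
Let $L^*$ be the space of functionals on $L$ that vanish on some $x^mL$, with
the coadjoint action $f\cdot\xi=-\xi\circ\mathrm{ad}\,f$. As an $L$-module,
$M_k$ is the space of all $k$-linear forms on $L^*$.

A \emph{Lie bialgebra structure} on $L$ is a linear map $\delta:L\to M_2$,
continuous in the adic topologies, such that
\begin{itemize}
\itemsep-2pt
\item $\delta$ is a cocycle:
$\delta([f,g])=f\cdot\delta(g)-g\cdot\delta(f)$;
\item $[\xi,\eta]_*=(\xi\otimes\eta)\circ\delta$ is a Lie bracket on $L^*$.
\end{itemize}
Its \emph{double} \cite{Dr} is the Lie algebra $D(L,\delta)=L\oplus L^*$. It
carries an invariant symmetric form for which $L$ and $L^*$ are isotropic
subalgebras and $(\xi|f)=\xi(f)$. Invariance means that
\begin{equation}\label{eq:double}
[f,\xi]_D=f\cdot\xi-(1\otimes\xi)\delta(f),\qquad f\in L,\ \xi\in L^*.
\end{equation}

\begin{lemma}\label{lem:inv}
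The $L$-modules $M_k$ and $M_2[(x-y)^{-1}]$ have no nonzero invariants.
\end{lemma}

\begin{proof}
Let $T$ be invariant and $a\in\g$. Acting by $ax^m$ gives
$\sum_i x_i^m\,a^{(i)}T=0$ for all $m\ge0$. The Vandermonde determinant is
not a zero divisor, so $a^{(1)}T=0$. Since $a$ is arbitrary and $\g$ has no
center, $T=0$.
\end{proof}

The invariance of $\Omega$ gives
\begin{equation}\label{eq:yang}
f\cdot\frac{\Omega}{y-x}
=\left(\frac{f(x)-f(y)}{x-y}\right)^{(2)}\Omega\ \in M_2 .
\end{equation}
Hence every tensor
\begin{equation}\label{eq:r}
r=\frac{s(x)\,\Omega}{y-x}+R,\qquad s\in F[[x]],\quad R\in M_2,
\end{equation}
defines a continuous cocycle $f\mapsto f\cdot r$ with values in $M_2$.

\begin{lemma}\label{lem:r}
Every continuous cocycle $\delta:L\to M_2$ is given by $\delta(f)=f\cdot r$
for a unique $r$ of the form \eqref{eq:r}. If $\delta$ is a Lie bialgebra
structure, then $r^{21}=-r$.
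\end{lemma}

\begin{proof}
Apply Whitehead's lemma to the coefficient of each monomial $x^iy^j$ in
$\delta|_\g$. After subtracting the coboundary of an element of $M_2$, we may
assume that $\delta(\g)=0$. Then $\psi(a)=\delta(ax)$ is a homomorphism of
$\g$-modules $\g\to M_2$. For $h,k\in\h$ the tensors $\psi(h),\psi(k)$ have
weight zero, so
$$
0=\delta([hx,kx])=(y-x)\bigl(h^{(2)}\psi(k)-k^{(2)}\psi(h)\bigr).
$$
Pair this with $v=e_\theta\otimes e_{-\theta}$, where $e_{\pm\theta}$ are root
vectors with $K(e_\theta,e_{-\theta})=1$. Since
$\langle h^{(2)}T,v\rangle=\theta(h)\langle T,v\rangle$ for all $T$, we get
$\theta(h)\langle\psi(k),v\rangle=\theta(k)\langle\psi(h),v\rangle$. So there
is $p\in F[[x,y]]$ with
$$
\langle\psi(h),v\rangle=p\,\theta(h)=\langle p\,h^{(2)}\Omega,v\rangle
\qquad\text{for all } h\in\h .
$$
Consider the $\g$-homomorphism $\chi(a)=\psi(a)-p\,a^{(2)}\Omega$. We have
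$\langle\chi(a),v\rangle=0$ for $a\in\h$, and also for root vectors $a$,
because $v$ has weight zero. Thus $\chi(\g)$ is orthogonal to $U(\g)v$. But
$U(\g)v=\g\otimes\g$. Indeed, $U(\n_+)v=e_\theta\otimes\g$, so the ideal
$\{a\in\g:\ a\otimes\g\subset U(\g)v\}$ is nonzero. Therefore $\chi=0$.

By \eqref{eq:yang}, the cocycles $\delta$ and
$f\mapsto f\cdot\frac{p\,\Omega}{y-x}$ now agree on $\g+\g x$. This space
generates the dense subalgebra $\g[x]$, so they are equal. Put $s(x)=p(x,x)$.
As $y-x$ divides $p(x,y)-s(x)$, we obtain the form \eqref{eq:r}.

Uniqueness follows from Lemma~\ref{lem:inv}. So does the last assertion,
since $r+r^{21}$ is invariant when $\delta$ is skew-symmetric.
\end{proof}

We call $s$ the \emph{symbol} of $\delta$. The double will be built from the
following algebra. As usual, $\Res$ is the coefficient of $x^{-1}$.

\begin{definition}
For $0\ne s\in F[[x]]$ with order of vanishing $\ord s=n$, let
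$$
A_s=F((x))\oplus F[[x]]/(x^n),\qquad t(u,\bar v)=\Res\frac{u-v}{s},
$$
with $F[[x]]$ embedded diagonally. For $s=0$ let
$$
A_0=F[[x]]\oplus\bigl(F((x))/F[[x]]\bigr),\qquad t(u,\bar v)=\Res v,
$$
where the second summand is an ideal with zero square. In both cases we call
$t$ the \emph{trace}, and give $\g\otimes A_s$ the invariant form
$(a\otimes u\,|\,b\otimes w)=K(a,b)\,t(uw)$. The subalgebra $L$ is isotropic.
\end{definition}

These are the trace extensions of \cite{MSZ}. In the notation of that paper,
$A(\infty)=A_0$, and $A(n,\alpha)=A_s$ for
$$
\frac1s=x^{-n}+\sum_{i\le n-2}\alpha_i\,x^{-i-1}.
$$
In particular $A(n,0)=A_{x^n}$, and $\alpha_0=\Res(1/s)$ when $n\geq2$.

\begin{proposition}\label{prop:double}
(a) If a Lie bialgebra structure $\delta$ has symbol $s$, there is an
isomorphism of Lie algebras $D(L,\delta)\to\g\otimes A_s$ that preserves the
forms and is the identity on $L$.

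(b) If $\g\otimes A_s=L\oplus W$ as vector spaces, with $W$ an isotropic
subalgebra, then $s$ is the symbol of a Lie bialgebra structure.
\end{proposition}

\begin{proof}
Write $u=u_++u_-$ according to $\g((x))=L\oplus x^{-1}\g[x^{-1}]$. Identify
$L^*$ with the second summand by $\xi(f)=\Res K(\xi,f)$. Then
$f\cdot\xi=[f,\xi]_-$, the bracket being that of $\g((x))$.

Define a homomorphism of $L$-modules $j:\g((x))\to\g\otimes A_s$ by
$j(u)=(su,0)$ if $s\ne0$, and by $j(u)=(0,\bar u)$ if $s=0$. In both cases,
for $f\in L$ and $\xi\in L^*$,
$$
j(f)=sf\in L,\qquad (j(\xi)|f)=\xi(f),\qquad \g\otimes A_s=L\oplus j(L^*).
$$
For $R\in M_2$ put $R_\xi=(1\otimes\xi)R\in L$, and consider the linear
bijection
$$
\iota:L\oplus L^*\to\g\otimes A_s,\qquad \iota(f+\xi)=f+j(\xi)-R_\xi .
$$
Let $r$ be the tensor \eqref{eq:r} with these $s$ and $R$. Expanding
$(x-y)^{-1}=\sum_{k\ge0}x^{-k-1}y^k$, we find
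$(1\otimes\xi)r=-s\xi+R_\xi$. Therefore
\begin{align*}
(1\otimes\xi)(f\cdot r)
&=[f,(1\otimes\xi)r]-\bigl(1\otimes(f\cdot\xi)\bigr)r\\
&=-s[f,\xi]_++[f,R_\xi]-R_{f\cdot\xi}.
\end{align*}
Since $[f,j(\xi)]=j(f\cdot\xi)+s[f,\xi]_+$, this says that
\begin{equation}\label{eq:iota}
[f,\iota\xi]=\iota(f\cdot\xi)-(1\otimes\xi)(f\cdot r).
\end{equation}

(a) Take $R$ from Lemma~\ref{lem:r}. By \eqref{eq:double} and
\eqref{eq:iota}, $\iota$ is an isomorphism of $L$-modules from
$D=D(L,\delta)$ to $\g\otimes A_s$. So the symmetric form $B$ and the
alternating form $C$ on $D$ given by
$$
B(u,v)=(\iota u|\iota v)-(u|v),\qquad
C(u,v,w)=([\iota u,\iota v]\,|\,\iota w)-([u,v]_D\,|\,w)
$$
are $L$-invariant. The form $B$ vanishes for $u\in L$. Hence it is an
invariant form on the module $D/L\cong L^*$, and $B=0$ by
Lemma~\ref{lem:inv}. It follows that $C$ vanishes for $u\in L$, and $C=0$ for
the same reason. The form of $D$ is nondegenerate, so $\iota$ preserves the
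bracket as well as the form.

(b) Every linear map $L^*\to L$ is $\xi\mapsto R_\xi$ for some $R\in M_2$, so
we can choose $R$ with $\iota(L^*)=W$. Transport the Lie bracket of $W$ to a
bracket $[\ ,\ ]_*$ on $L^*$. By \eqref{eq:iota} and the isotropy of $W$,
$$
[\xi,\eta]_*(f)=(f\,|\,[\iota\xi,\iota\eta])
=-([f,\iota\eta]\,|\,\iota\xi)=(\xi\otimes\eta)(f\cdot r).
$$
Thus the cocycle $f\mapsto f\cdot r$ is a Lie bialgebra structure.
\end{proof}

Following \cite{MSZ}, we write $A_s\cong A_{\tilde s}$ if some isomorphism of
$F[[x]]$-algebras carries one trace to a nonzero multiple of the other. Let
$\mathrm{Aut}_0F[[x]]$ be the group $x+x^2F[[x]]$ under substitution. Its
elements act on the algebra $A(n,0)$, and $A(n,0)^{(\phi)}$ denotes this
algebra with the trace $u\mapsto t(u\circ\phi)$. If $z(x)$ is the series
inverse to $\phi$, a change of variable in the residue gives
\begin{equation}\label{eq:change}
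A(n,0)^{(\phi)}=A_{z^n/z'} .
\end{equation}

We can now state the classification.

\begin{theorem}[Montaner--Stolin--Zelmanov]\label{thm:main}
Let $0\neq s\in F[[x]]$ and $n=\ord s$.

(i) The algebra $\g\otimes A_s$ has an isotropic subalgebra complementary to
$\g[[x]]$ if and only if either $n\le1$, or $n=2$ and $\Res(1/s)=0$.

(ii) In these cases $A_s\cong A(n,0)^{(\phi)}$ for some
$\phi\in\mathrm{Aut}_0F[[x]]$. For $n\le1$ the series $\phi$ is unique. For
$n=2$ the possible series are exactly $\phi\bigl(x/(1+cx)\bigr)$, $c\in F$.

(iii) The double of any Lie bialgebra structure on $\g[[x]]$ is isomorphic to
$\g\otimes A(\infty)$ or to $\g\otimes A(m,0)^{(\phi)}$ with $0\le m\le2$, by
a map that is the identity on $\g[[x]]$ and preserves the form up to a
nonzero scalar. All these algebras occur.
\end{theorem}

\begin{remark}
The wording differs from that of \cite[Theorem 2.10]{MSZ} only for $n=2$. The
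condition $\alpha_0=0$ is absent from the statement there, but is proved in
\cite[Proposition 2.18]{MSZ}. Also, uniqueness of $\phi$ is asserted there
for $n=2$ as well. It can hold only in the above sense, because the
substitutions $x\mapsto x/(1+cx)$ preserve $dx/x^2$.
\end{remark}

Fix a Lie bialgebra structure $\delta$ with tensor $r$ and symbol $s$, and
put
$$
V=s(x)\,\partial_x+s(y)\,\partial_y,\qquad Q=\langle r,r\rangle .
$$
From \eqref{eq:r} and $r^{21}=-r$ we see that, for some $P\in F[[x,y]]$,
\begin{equation}\label{eq:P}
Q=\frac{P(x,y)}{(x-y)^2},\qquad P(x,y)=P(y,x),\qquad
P(y,y)=s(y)^2\dim\g .
\end{equation}

\begin{lemma}\label{lem:Q}
$VQ=0$.
\end{lemma}

\begin{proof}
Let $\mu:M_2\to L$ be the bracket of $L$, and let $d=\mu\circ\delta$. We use
the standard identity
\begin{equation}\label{eq:coder}
\delta\circ d=(d\otimes1+1\otimes d)\circ\delta ,
\end{equation}
whose proof we recall (cf.\ \cite[Proposition 2.2]{FJ}). Write
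$(1\otimes\delta)\delta(f)$ as a convergent sum $\sum a\otimes b\otimes c$
with $a,b,c\in L$, and put $X=2\sum[a,b]\otimes c$. Since $\delta$ is a
skew-symmetric cocycle,
$$
\delta(df)=2\sum\bigl([a,b]\otimes c+b\otimes[a,c]\bigr)=X-X^{21}.
$$
The Jacobi identity of $L^*$ reads
$\sum(a\otimes b\otimes c+b\otimes c\otimes a+c\otimes a\otimes b)=0$.
Applying $\mu\otimes1$ to it gives
$X=-\sum[b,c]\otimes a=(d\otimes1)\delta(f)$, and \eqref{eq:coder} follows.

Now let $\rho=\mu(R)\in L$. The map $\mu$ is $L$-equivariant, and
$\mu(a^{(2)}\Omega)=-a$ for $a\in\g$. So \eqref{eq:yang} gives
$$
-df=sf'+[\rho,f].
$$
Hence the operator $\nabla T=VT+\rho\cdot T$ on $M_2[(x-y)^{-1}]$ restricts
to $-(d\otimes1+1\otimes d)$ on $M_2$, and \eqref{eq:coder} says that
$\nabla(f\cdot r)=-(df)\cdot r$. On the other hand, the Leibniz rule gives
$\nabla(f\cdot r)=-(df)\cdot r+f\cdot\nabla r$. Thus $\nabla r$ is invariant,
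and by Lemma~\ref{lem:inv}
\begin{equation}\label{eq:flat}
Vr+\rho\cdot r=0 .
\end{equation}
The action of $\rho$ is skew-symmetric for $\langle\ ,\ \rangle$, so
$VQ=-2\langle\rho\cdot r,r\rangle=0$.
\end{proof}

The next argument is the heart of the proof. It uses nothing but
\eqref{eq:P} and the equation $VQ=0$.

\begin{proposition}\label{prop:bound}
If $s\ne0$ and $n=\ord s\ge2$, then $n=2$ and $\Res(1/s)=0$.
\end{proposition}

\begin{proof}
The series $p(y)=P(y,y)$ has order $2n$, and
$(\partial_xP)(y,y)=p'(y)/2$ because $P$ is symmetric. By Taylor's formula,
$$
Q\equiv\frac{p(y)}{(x-y)^2}+\frac{p'(y)}{2(x-y)}\pmod{F[[x,y]]}.
$$
Expand $Q=\sum_{k\ge0}q_k(x)y^k$ with $q_k\in F((x))$. As $p'$ has order
$2n-1$, the coefficients $q_k$ with $k<2n-1$ have no pole, while $q_{2n-1}$
has a pole of order exactly one. So there is a first nonconstant coefficient
$q_m$, and it has at most a simple pole.

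Compare the coefficients of $y^m$ in
$$
s(x)\,\partial_xQ=-s(y)\,\partial_yQ .
$$
On the left we get $sq_m'$, which is nonzero. Since $y^2$ divides $s(y)$, on
the right we get an $F$-linear combination of $q_0,\dots,q_{m-1}$, that is, a
constant $c$. Therefore
$$
1/s=q_m'/c .
$$
The derivative $q_m'$ has zero residue and a pole of order at most two.
\end{proof}

\subsection*{End of the proof of Theorem \ref{thm:main}}

\begin{proof}
The necessity in (i) follows from Propositions \ref{prop:double}(b) and
\ref{prop:bound}.

We turn to (ii). An $F[[x]]$-algebra automorphism of
$F((x))\oplus F[[x]]/(x^n)$ preserves the second summand, which is the
torsion submodule, and the first, which is the annihilator of the second. It
is then the identity on each. Moreover, the trace of $A_s$ determines $s$. So
by \eqref{eq:change} we have $A_s\cong A(n,0)^{(\phi)}$ if and only if the
inverse series $z\in x+x^2F[[x]]$ satisfies
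$$
z'/z^n=\sigma/s
$$
for a scalar $\sigma$, which must be the coefficient of $x^n$ in $s$. For
$n=0$ and $n=1$ the only solutions are, respectively,
$$
z=\int_0^x\frac{\sigma}{s}\,dx,\qquad
z=x\exp\int_0^x\Bigl(\frac{\sigma}{s}-\frac1x\Bigr)dx .
$$
For $n=2$ the equation says that $-1/z$ is a primitive of $\sigma/s$. A
primitive exists because the residue vanishes, and it begins with $-x^{-1}$.
Adding a constant $c$ to it replaces $z$ by $z/(1-cz)$, and so replaces
$\phi(x)$ by $\phi\bigl(x/(1+cx)\bigr)$. This proves (ii).

Neither a substitution nor a rescaling of the form affects the existence of
an isotropic subalgebra $W$ complementary to $L$. By (ii), it is enough for
the sufficiency in (i) to treat $s=1,x,x^2$. We take the usual examples (see
\cite[Section 4]{MSZ}):
\begin{align*}
s&=1: & W&=x^{-1}\g[x^{-1}],\\
s&=x: & W&=\{(u+h,\ v-h):\ u\in x^{-1}\g[x^{-1}]+\n_+,\ v\in\n_-,\ h\in\h\},\\
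s&=x^2: & W&=\g[x^{-1}]\oplus\g\bar x .
\end{align*}
Each is an isotropic subalgebra. Each is complementary to $L$, because the
map $(u,\bar v)\mapsto u-v$ from $\g\otimes A_s$ to $\g((x))/x^nL$ has kernel
$L$ and is bijective on $W$.

Finally, the first assertion of (iii) follows from Lemma~\ref{lem:r},
Propositions \ref{prop:double}(a) and \ref{prop:bound}, and (ii). The algebra
$\g\otimes A(\infty)$ is the double of $\delta=0$, and the others are doubles
by the examples above and Proposition~\ref{prop:double}.
\end{proof}

\begin{remark}
The four types are different already as Lie algebras. The sum of all finite
dimensional ideals has dimension $n\dim\g$ in $\g\otimes A(n,0)$, and is
infinite dimensional in $\g\otimes A(\infty)$.
\end{remark}

\section{Classification over polynomials}

For a polynomial cobracket, the equation $VQ=0$ can also be examined at
infinity.

\begin{theorem}\label{thm:poly}
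Every Lie bialgebra structure $\delta:\g[x]\to(\g\otimes\g)[x,y]$ extends to
$\g[[x]]$, and the symbol $s$ of the extension is a polynomial of degree at
most two.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:r} applies with polynomials in place of series.
It gives $\delta(f)=f\cdot r$, where $s$ and $R$ in \eqref{eq:r} are
polynomials. This formula extends $\delta$ continuously to $\g[[x]]$, and the
bialgebra identities persist by density. So Lemma~\ref{lem:Q} applies, and
$P$ in \eqref{eq:P} is a polynomial.

Suppose that $k=\deg s\ge2$. Expand $Q$ in decreasing powers of $y$, and let
$q(x)y^m$, $q\neq0$, be the leading term. The series $s(x)\partial_xQ$ has no
power of $y$ above $y^m$. Hence the coefficient of $y^{m+k-1}$ in $VQ$ is
$mq(x)$ times the leading coefficient of $s$, and so $m=0$. Thus $P$ has
degree two in $y$, and by symmetry also in $x$. By \eqref{eq:P},
$2k=\deg P(y,y)\le4$.
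\end{proof}

By Proposition~\ref{prop:double}, the double of the extension is
$\g\otimes A_s$. After rescaling $\delta$ and $x$, a nonzero $s$ becomes one
of
$$
1,\quad 1-x,\quad (1-x)^2,\quad (1-m_1x)(1-m_2x),\quad
x,\quad x(1-x),\quad x^2,
$$
where $m_1,m_2$ are distinct and nonzero. These are, in order, the cases
A1--A4, B1, B2 and C of \cite[Section 4]{MSZ}, where an example of each can
be found.

\begin{thebibliography}{99}

\bibitem{A1} Abedin, R. \textit{Geometrization of solutions of the
generalized classical Yang--Baxter equation and a new proof of the
Belavin--Drinfeld trichotomy}. arXiv:2107.10722.

\bibitem{A2} Abedin, R. \textit{Classification of $D$-bialgebra structures on
power series algebras}. arXiv:2301.13022.

\bibitem{AMS} Abedin, R., Maximov, S., Stolin, A. \textit{Topological Manin
pairs and $(n,s)$-type series}. arXiv:2211.08807.

\bibitem{AMSZ} Abedin, R., Maximov, S., Stolin, A., Zelmanov, E.
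\textit{Topological Lie bialgebras, Manin triples and their classification
over $\g[[x]]$}. Comm. Math. Phys. 405 (2024), article 5; arXiv:2203.01105.

\bibitem{BD} Belavin, A., Drinfeld, V. \textit{The classical Yang--Baxter
equation for simple Lie algebras}. Funct. Anal. Appl. 17 (1983), 220--221.

\bibitem{BZ} Benkart, G., Zelmanov, E. \textit{Lie algebras graded by finite
root systems and intersection matrix algebras}. Invent. Math. 126 (1996),
1--45.

\bibitem{Dr} Drinfeld, V. \textit{Quantum groups}. Proceedings of the
International Congress of Mathematicians (Berkeley, 1986), 798--820.

\bibitem{EK1} Etingof, P., Kazhdan, D. \textit{Quantization of Lie
bialgebras, I}. Selecta Math. (N.S.) 2 (1996), 1--41.

\bibitem{EK3} Etingof, P., Kazhdan, D. \textit{Quantization of Lie
bialgebras, III}. Selecta Math. (N.S.) 4 (1998), 233--269;
arXiv:q-alg/9610030.

\bibitem{FJ} Farinati, M., Jancsa, A.~P. \textit{Trivial central extensions
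of Lie bialgebras}. arXiv:1110.1072.

\bibitem{J} Jacobson, N. \textit{Lie algebras}. Dover, New York, 1979.

\bibitem{MSZ} Montaner, F., Stolin, A., Zelmanov, E. \textit{Classification
of Lie bialgebras over current algebras}. Selecta Math. (N.S.) 16 (2010),
935--962; arXiv:1001.4824.

\end{thebibliography}
\end{document}
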